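# A short proof of the classification of finite convolution operators commuting with second-order differential operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grabovsky and Hovsepyan classified the convolution operators on $[-1,1]$, with complex kernel analytic or simply polar at $0$, that commute with a second-order differential operator. We give a short, self-contained proof that treats both kinds of kernel at once. In midpoint coordinates the commutation relation has three terms. A rank argument shows that the coefficients are exponential polynomials, and their exponents are controlled by the fact that every pole of the kernel is a period of the differential operator. The proof also finds commuting operators that are missing from the original list.

## 1. The theorem

Let
$$(Kv)(x)=\int_{-1}^1k(x-y)v(y)\,dy,\qquad Lv=av''+bv'+cv .$$
All functions and parameters are complex. Throughout we assume the following.

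* The kernel $k$ is smooth on $[-2,2]\setminus\{0\}$, and is analytic or has a simple pole at $0$.
* The coefficients $a,b,c$ are smooth on $[-1,1]$, with $a(\pm1)=0$ and $b(\pm1)=a'(\pm1)$.
* $L$ is not a multiple of the identity. We allow $a=0$.

As in [1], we study the relation $KL=LK$ in its kernel form: for $x\ne y$ in $[-1,1]$ and $z=x-y$,
$$[a(x)-a(y)]k''(z)+[2a'(y)+b(x)-b(y)]k'(z)+[c(x)-c(y)+b'(y)-a''(y)]k(z)=0. \tag{R}$$

Call $k$ *trivial* if it is a finite linear combination of exponentials, or a polynomial times an exponential. Our nondegeneracy hypothesis, which is automatic when $k$ has a pole, is:

**(H)** $k$ is not trivial, and does not coincide near $0$ with a function $\gamma e^{\tau z}$ (including $\gamma=0$).

A *normalization* is any combination of the following operations: replacing $(k,L)$ by $(e^{\tau z}k,\ e^{\tau y}Le^{-\tau y})$, multiplying $k$ or $L$ by a nonzero constant, and adding a constant to $L$. These preserve (R) and all our assumptions. Formulas at $\lambda=0$ or $\mu=0$ are understood as limits.

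**Theorem.** *Assume* (H). *Then* (R) *holds if and only if, after normalization, $(k,L)$ is one of the following pairs.*

**(0)** *The general family:*
$$k=\frac{\lambda}{\sinh(\lambda z/2)}\Big(\alpha_1\frac{\sinh\mu z}{\mu}+\alpha_2\cosh\mu z\Big),$$
$$a=\frac{\cosh\lambda y-\cosh\lambda}{\lambda^2},\qquad b=a',\qquad c=\Big(\frac{\lambda^2}4-\mu^2\Big)a .$$

**(1)** *For $m\in\mathbb Z$:*
$$k=\frac{\cos\frac{(2m+1)\pi z}{4}}{\sin\frac{\pi z}{2}},\quad a=\alpha(e^{\pi iy}+1)+\beta(e^{-\pi iy}+1),\quad b=a',\quad c=\frac{\pi^2}4\Big(\frac{(2m+1)^2}4-1\Big)a .$$

**(2)** *For $\lambda\neq0$, $g=\cosh\lambda y-\cosh\lambda$ and $p\in\operatorname{span}\{1,\cosh\lambda y,\sinh\lambda y\}$:*
$$k=\frac1{\sinh(\lambda z/2)},\quad a=gp,\quad b=a'+\beta g,\quad c=\frac{a''}6+\frac{\lambda^2a}{12}+\frac{\beta g'}2 .$$

**(3)** *For $\beta\ne0$ and a polynomial $p$ with $\deg p\le2$ and $p'(0)=0$:*
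$$k=\frac1\beta+\frac1z,\quad a=(y^2-1)p,\quad b=a'+\beta(yp'-p''),\quad c=\beta p' .$$

**(4)** *For a polynomial $p$ with $\deg p\le 2$:*
$$k=\frac1z,\quad a=(y^2-1)p,\quad b=a'+\beta(y^2-1),\quad c=yp'+\beta y .$$

Up to constant factors, the kernels in (1)–(4) are special cases of the kernel in (0).

### Previous results

The classical example is the sinc kernel of Slepian and Pollak [4]. Morrison [3] classified real even kernels commuting with symmetric second-order operators. Operators of type (4) were used by Katsevich [2] for the truncated Hilbert transform.

The classification for complex and singular kernels is Theorem 1 of Grabovsky and Hovsepyan [1], and theirs is the only proof I know. It treats regular and singular kernels separately. In the singular case, explicit elimination produces seven candidate forms for $a$. These are cut down by three reduction lemmas, which use asymptotics at infinity and an appendix of computations. Polynomial coefficients are then examined degree by degree.

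### What is new

The main contribution is the proof in Section 2. From [1] it keeps the ideas of expanding at $z=0$, comparing exponentials, and multiplying $k$ by $\sinh(\lambda z/2)$. It uses the standard midpoint coordinates and symbol of the Weyl calculus. The elimination is replaced by a rank argument (Lemma 1), and the reduction lemmas by an observation about poles (Lemma 3). Regular and singular kernels are handled together. Only linear algebra, constant-coefficient ODEs and analytic continuation are used.

The statement is that of [1, Theorem 1], together with its converse and two necessary corrections.

* In [1], family (2) appears only with $p$ constant. That list is incomplete.
* In [1], a regular kernel is assumed to be nontrivial and not identically zero near $0$. If "nontrivial" refers to the germ at $0$, as it implicitly does in the proof there, this implies (H). If it refers only to the whole interval, the second clause of (H) must be added.

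Section 3 gives a counterexample for each point.

## 2. Proof

An *exponential polynomial* is a finite sum $u=\sum p_\tau(z)e^{\tau z}$ with distinct exponents $\tau$ and nonzero polynomials $p_\tau$. Its *order* is $\sum(1+\deg p_\tau)$. We use three standard facts:

* The functions $z^je^{\tau z}$ are linearly independent on every interval.
* Solutions of a nonzero homogeneous linear ODE with constant coefficients are exponential polynomials.
* $P(d/dz)u=0$ if and only if each $\tau$ is a root of $P$ of multiplicity greater than $\deg p_\tau$.

### Step 1. Midpoint coordinates

Put $x=t+z/2$, $y=t-z/2$, $\partial=\partial/\partial z$, and
$$\Delta f=f(t+z/2)-f(t-z/2),\qquad B=b-a',\qquad C=c-\tfrac12B'-\tfrac14a''.$$
The boundary conditions say that $a(\pm1)=B(\pm1)=0$. We have $\partial\Delta f=\frac12(f'(x)+f'(y))$ and $\partial^2\Delta f=\frac14\Delta (f'')$. Hence (R) is
$$\partial^2(k\,\Delta a)+\partial(k\,\Delta B)+k\,\Delta C=0. \tag{E}$$
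Indeed, the coefficients of $k''$, $k'$, $k$ in (E) are $\Delta a$, $\ a'(x)+a'(y)+\Delta B$ and $\Delta c+B'(y)$, as in (R).

Define the symbol
$$\sigma(t,s)=a(t)s^2+B(t)s+C(t).$$
We say that $\sigma$ is a *combination* of functions $f_j(t)$ if $\sigma=\sum f_j(t)P_j(s)$ with polynomials $P_j$ of degree at most two. In that case (E) reads
$$\sum_j P_j(\partial)(k\,\Delta f_j)=0.$$
Conjugating $L$ by $e^{\tau y}$ just replaces $s$ by $s-\tau$. The symbol does depend on $t$, since otherwise the boundary conditions would make $L$ a multiple of the identity.

For $\lambda\in\mathbb C$ set
$$u_\lambda(z)=\frac2\lambda\sinh\Big(\frac{\lambda z}2\Big)k(z),\qquad u_0(z)=zk(z).$$
The function $u_\lambda=u_{-\lambda}$ is smooth on $[-2,2]$ and analytic at $0$. From the definitions,
$$k\Delta e^{\lambda t}=\lambda e^{\lambda t}u_\lambda,\qquad k\Delta t=u_0,\qquad k\Delta t^2=2tu_0,\qquad k\Delta t^3=\big(3t^2+\tfrac14z^2\big)u_0. \tag{2.1}$$

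### Step 2. The form of the coefficients and of the kernel

**Lemma 1.** *If* (H) *and* (E) *hold, then $a,B,C$ are exponential polynomials.*

*Proof.* Compare the Taylor expansions at $z=0$:
$$u_\lambda=u_0\sum_{m\ge0}\frac{(z/2)^{2m}}{(2m+1)!}\lambda^{2m},\qquad k\Delta f\sim u_0\sum_{m\ge0}\frac{(z/2)^{2m}}{(2m+1)!}f^{(2m+1)}(t). \tag{2.2}$$
They show that $h_n(\lambda)=u_\lambda^{(n)}(0)$ is a polynomial in $\lambda$, and that $\partial^n(k\Delta f)|_{z=0}=h_n(D)f'$, where $D=d/dt$. So (E) gives, on $(-1,1)$,
$$h_{n+2}(D)a'+h_{n+1}(D)B'+h_n(D)C'=0\qquad(n\ge0).$$
Suppose the polynomial matrix with rows $(h_{n+2},h_{n+1},h_n)$ has a nonzero $3\times3$ minor $d$. Multiplying the three corresponding equations by the adjugate matrix gives $d(D)a'=d(D)B'=d(D)C'=0$, and we are done.

Otherwise the three columns are linearly dependent for every $\lambda$. They list the derivatives at $0$ of $u_\lambda''$, $u_\lambda'$ and $u_\lambda$. By analyticity, every $u_\lambda$ then agrees near $0$ with an exponential polynomial of order at most two. Write $u_0=\sum p_\tau e^{\tau z}$ near $0$, and choose $\lambda\neq0$ so that the numbers $\tau\pm\lambda/2$ are all distinct. The identity
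$$\lambda z\,u_\lambda=\sum_\tau p_\tau(z)\big(e^{(\tau+\lambda/2)z}-e^{(\tau-\lambda/2)z}\big)$$
shows that $z$ divides every $p_\tau$. Since $u_0$ has order at most two, $u_0=\gamma ze^{\tau z}$ near $0$. This contradicts (H). ∎

Assume (H) and (E) from now on. By Lemma 1 we can write $\sigma=\sum t^je^{\lambda t}P_{\lambda,j}(s)$. Call $\lambda$ a *frequency* if $P_{\lambda,j}\ne0$ for some $j$ with $(\lambda,j)\ne(0,0)$. A frequency exists because $\sigma$ depends on $t$.

**Lemma 2.** *If $\lambda$ is a frequency, then $u_\lambda$ is an exponential polynomial of order one or two on all of $[-2,2]$.*

*Proof.* For fixed $z$ with $0<|z|<2$, the left side of (E) is an exponential polynomial in $t$ that vanishes on an interval. So all its coefficients vanish. Take the largest $j$ with $P=P_{\lambda,j}\neq0$. If $\lambda\ne0$, the coefficient of $t^je^{\lambda t}$ is $\lambda P(\partial)u_\lambda$. If $\lambda=0$, the coefficient of $t^{j-1}$ is $jP(\partial)u_0$. Thus $P(\partial)u_\lambda=0$, and by continuity this holds on $[-2,2]$. Finally, $u_\lambda\ne0$ by (H). ∎

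Given a frequency $\lambda$, we can therefore multiply $k$ by an exponential so that
$$u_\lambda=\alpha_1\frac{\sinh\mu z}{\mu}+\alpha_2\cosh\mu z. \tag{2.3}$$
This already proves the formula for $k$ in (0). In particular, $k$ extends meromorphically to $\mathbb C$ with at most simple poles. By analytic continuation, (E) holds for complex $t$ and $z$.

### Step 3. Poles are periods

**Lemma 3.**

(a) *If $\omega$ is a pole of $k$, then $\sigma(t+\omega,s)=\sigma(t,s)$.*

(b) *Suppose* (2.3) *holds with $\lambda\ne0$, and put $\omega=2\pi i/\lambda$. If neither $\omega$ nor $-\omega$ is a pole of $k$, that is, if $u_\lambda(\pm\omega)=0$, then $\alpha_1=0$, $\cosh\mu\omega=0$, and $2\omega$ is a pole.*

*Proof.* (a) Let $r\neq0$ be the residue of $k$ at $\omega$. The principal part of the left side of (E) at $z=\omega$ is
$$r\left(\frac{2\,\Delta a(t,\omega)}{(z-\omega)^3}-\frac{\Delta B(t,\omega)}{(z-\omega)^2}+\frac{\Delta C(t,\omega)}{z-\omega}\right).$$
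So all three numerators vanish for every $t$.

(b) Adding and subtracting the equations $u_\lambda(\pm\omega)=0$ gives
$$\alpha_2\cosh\mu\omega=0,\qquad \alpha_1\frac{\sinh\mu\omega}{\mu}=0.$$
If $\alpha_1\ne0$, then $\mu=n\lambda/2$ for an integer $n\ne0$, and so $\alpha_2=0$. Then $k$ is a multiple of $\sinh(n\lambda z/2)/\sinh(\lambda z/2)$, a finite combination of exponentials, contrary to (H). Hence $\alpha_1=0$ and $\cosh\mu\omega=0$, which gives $u_\lambda(2\omega)=-\alpha_2\ne0$. ∎

**Lemma 4.** *After normalization, one of the following holds.*

* **(I)** *$u_\lambda$ is given by* (2.3) *and has order two, and $\sigma$ is a combination of $1,e^{\lambda t},e^{-\lambda t}$ (of $1,t,t^2$ if $\lambda=0$).*
* **(II)** *$k=1/\sinh(\lambda z/2)$ with $\lambda\neq0$, and $\sigma$ is a combination of $e^{j\lambda t}$, $j=-2,\dots,2$.*
* **(III)** *$k=\varepsilon+1/z$ for a constant $\varepsilon$, and $\sigma$ is a polynomial.*

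*Proof.* **Suppose there is a nonzero frequency.** Choose one, $\lambda$, of largest modulus. Normalize as in (2.3) and put $\omega=2\pi i/\lambda$. By Lemma 3, one of $\omega,-\omega,2\omega$ is a pole, so $2\omega$ is a period of $\sigma$.

Each term $q(t)e^{\kappa t}$ of $a$, $B$ or $C$ therefore satisfies $e^{2\kappa\omega}q(t+2\omega)=q(t)$. This forces $e^{2\kappa\omega}=1$, so $\kappa\in\frac\lambda2\mathbb Z$, and it forces the polynomial $q$ to be constant. Thus $\sigma$ is a combination of $1,e^{\pm\lambda t/2},e^{\pm\lambda t}$.

If neither of $\pm\lambda/2$ is a frequency, we are in (I) or (II), according as $u_\lambda$ has order two or one.

Otherwise $u_{\lambda/2}$ has order at most two by Lemma 2, and
$$u_\lambda=u_{\lambda/2}\cosh(\lambda z/4)$$
vanishes at $\pm\omega$. By Lemma 3(b), $u_\lambda=\alpha_2\cosh\mu z$. So $u_{\lambda/2}$ is even. Having order at most two, it equals $\alpha_2\cosh\nu z$ for some $\nu$. The displayed identity becomes
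$$2\cosh\mu z=\cosh\big((\nu+\tfrac\lambda4)z\big)+\cosh\big((\nu-\tfrac\lambda4)z\big).$$
Comparing exponents gives $(\nu+\frac\lambda4)^2=\mu^2=(\nu-\frac\lambda4)^2$, so $\nu=0$. Hence $u_{\lambda/2}$ is constant, and we are in (II) with $\lambda/2$ in place of $\lambda$.

**Suppose $0$ is the only frequency.** Then $\sigma$ is a polynomial, of degree $n\ge1$ in $t$. If $n\le2$, we are in (I) or (III), according as $u_0$ has order two or one.

Let $n\ge3$. Differentiating (E) in $t$ shows that $D^{n-3}\sigma=\sum_{j=0}^3t^jQ_j(s)$ also satisfies (E), and $Q_3\ne0$. By (2.1), the coefficients of $t^2$ and $t^0$ give
$$Q_3(\partial)u_0=0,\qquad Q_3(\partial)(z^2u_0)+4Q_1(\partial)u_0=0.$$
Applying $Q_3(\partial)$ to the second equation gives $Q_3(\partial)^2(z^2u_0)=0$. So an exponent $\tau$ of $u_0$ is at least a triple root of $Q_3^2$, and hence $Q_3$ is a constant multiple of $(s-\tau)^2$. Thus $u_0=(\alpha_1z+\alpha_2)e^{\tau z}$, with $\alpha_2\ne0$ by (H). This is (III). ∎

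### Step 4. Reading off the list

We now solve (E) in each of the three cases. Write $\equiv$ for equality up to an additive constant, and recall that
$$b=a'+B,\qquad c=C+\tfrac12B'+\tfrac14a''.$$

**Case (I).** By (2.1), (E) says that $P(\partial)u_\lambda=0$ for the two polynomials $P$ multiplying $e^{\pm\lambda t}$ (or $t,t^2$) in $\sigma$. Since $u_\lambda$ has order two, this means that both are constant multiples of $s^2-\mu^2$. Equivalently, $B\equiv0$ and $C\equiv-\mu^2a$. Using $B(\pm1)=0$ and $a''\equiv\lambda^2a$, we get
$$b=a',\qquad c\equiv(\lambda^2/4-\mu^2)\,a.$$
If $\sinh(\lambda)/\lambda\ne0$, the conditions $a(\pm1)=0$ make $a$ a multiple of $(\cosh\lambda t-\cosh\lambda)/\lambda^2$. This is family (0).

Otherwise we may take $\lambda=\pi in$ with an integer $n\ge1$. The kernel has no poles in $[-2,2]\setminus\{0\}$, so Lemma 3(b) applies with $\omega=2/n$. It gives $\alpha_1=0$, $\cosh(2\mu/n)=0$, and a pole at $4/n$. Hence $n=1$ and $\mu=(2m+1)\pi i/4$. Imposing $a(\pm1)=0$ gives family (1).

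**Case (II).** Write $\sigma=\sum_{|j|\le2}e^{j\lambda t}(a_js^2+B_js+C_j)$. Here $u_\lambda=2/\lambda$ and $u_{2\lambda}=(2/\lambda)\cosh(\lambda z/2)$. By (2.1), (E) is equivalent to
$$C_{\pm1}=0,\qquad B_{\pm2}=0,\qquad C_{\pm2}=-\tfrac14\lambda^2a_{\pm2}.$$
In other words, $B\in\operatorname{span}\{1,e^{\pm\lambda t}\}$ and $C\equiv(\lambda^2a-a'')/12$.

Since $k$ is finite at $2$, we have $e^\lambda\ne e^{-\lambda}$. So a Laurent polynomial in $X=e^{\lambda t}$ vanishes at $t=\pm1$ exactly when it is divisible by
$$g=\frac{(X-e^\lambda)(X-e^{-\lambda})}{2X}=\cosh\lambda t-\cosh\lambda.$$
The boundary conditions therefore say that $B=\beta g$ and $a=gp$ with $p\in\operatorname{span}\{1,e^{\pm\lambda t}\}$. This is family (2).

**Case (III).** By (2.2),
$$k\Delta f=(1+\varepsilon z)\Big(f'+\frac{z^2}{24}f'''+\frac{z^4}{1920}f^{(5)}+\cdots\Big).$$
The coefficients of $1,z,z^2$ in (E) give
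$$\frac{a'''}{12}+\varepsilon B'+C'=0,\qquad \frac{\varepsilon a'''}4+\frac{B'''}{12}+\varepsilon C'=0,\qquad \frac{a^{(5)}}{160}+\frac{\varepsilon B'''}8+\frac{C'''}{24}=0.$$
Equivalently,
$$C\equiv-\frac{a''}{12}-\varepsilon B,\qquad B'''=2\varepsilon(6\varepsilon B'-a'''),\qquad a^{(5)}=-30\varepsilon B'''. \tag{2.4}$$
The last two equations give $B^{(5)}=72\varepsilon^2B'''$. If $\varepsilon\ne0$, this forces $B'''=0$, because $B$ is a polynomial. If $\varepsilon=0$, then $B'''=0$ by (2.4) directly. Hence $\deg a\le4$ and $\deg B,\deg C\le2$. For such coefficients the left side of (E) has degree at most one in $z$, so (2.4) is also sufficient.

The boundary conditions give $B=\delta(t^2-1)$ and $a=(t^2-1)p$, with $p=p_0+p_1t+p_2t^2$. Then (2.4) becomes
$$c\equiv tp'-\varepsilon\delta t^2+\delta t,\qquad \varepsilon p_1=0,\qquad\varepsilon(\varepsilon\delta-2p_2)=0.$$
For $\varepsilon=0$ this is family (4), with $\beta=\delta$. For $\varepsilon=1/\beta\ne0$ it gives $p_1=0$ and $\delta=2\beta p_2$. Then $B=\beta(tp'-p'')$ and $c\equiv\beta p'$, which is family (3).

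**Converse.** In each case the conditions found are also sufficient for (E). In Case (I), sufficiency uses only $(\partial^2-\mu^2)u_\lambda=0$, whatever the order of $u_\lambda$. So every listed pair satisfies (R). The theorem is proved. ∎

## 3. Why the two corrections are needed

This section is independent of the proof.

**The missing operators.** Take $\lambda>0$, $k=1/\sinh(\lambda z/2)$ and $g=\cosh\lambda y-\cosh\lambda$. Put $Mv=gv'+\frac12g'v$. For $M$, the left side of (R) is
$$2\sinh(\lambda t)\,\partial\big(k\sinh(\lambda z/2)\big)=0.$$
Relation (R) says that $M_xk(x-y)=M_y^{T}k(x-y)$, where $M^T$ is the formal transpose. Operators in $x$ commute with operators in $y$, so $L=M^2$ also satisfies (R). It has $a=g^2$ and $b=a'$, so it satisfies the boundary conditions.

Its leading coefficient contains both $e^{\lambda y}$ and $e^{2\lambda y}$. No operator listed in [1, Theorem 1] has this property, and normalization only rescales $a$.

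Allowing sums of listed operators does not repair the list. This kernel has nonreal poles, so of the families in [1] only (0), and (2) with $p$ constant, apply to it. These have even leading coefficients, whereas $p=\sinh\lambda y$ in (2) gives an odd one.

The omission comes from Lemma 4 of [1], whose proof asserts that $k$ determines $\lambda$ up to sign. This fails because
$$\frac1{\sinh(\lambda z/2)}=\frac{2\cosh(\lambda z/2)}{\sinh\lambda z}.$$

**The second clause of (H).** Let $a\ne0$ be smooth and supported in $[-\frac14,\frac14]$, and put $Lv=(av')'$. Let $k$ be smooth and nonconstant on $[-2,2]$, with $k=1$ on $[-\frac32,\frac32]$. Then (R) reads
$$[a(x)-a(y)]k''(z)+[a'(x)+a'(y)]k'(z)=0.$$
This holds because $|x-y|>\frac32$ forces $|x|,|y|>\frac12$. The kernel is analytic and nonzero near $0$. It is not analytic on all of $(-2,2)$, so it is neither trivial on $[-2,2]$ nor of the form (0).
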